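# The optimal range of truncation in the coarse geometric expansion over function fields, and some applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a global function field with constant field $\mathbb F_q$, and let $G$ be a reductive group over $\mathbb F_q$. We prove the coarse geometric expansion of Yu's truncated trace in every characteristic, for $G$, for its Lie algebra and for the dual of its Lie algebra. We determine how deep the truncation parameter must be for the truncated kernel to equal the ordinary kernel restricted to the semistable locus. The bound is explicit, independent of the characteristic, and optimal. For Arthur's original truncation it extends, up to an additive constant, to all reductive groups over $F$. As an application, we settle a conjecture of Harris on cusp forms over $\mathbb P^1$ with two points of ramification.

## 1. Introduction

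Arthur's truncated kernel [Ar] is an alternating sum over parabolic subgroups, depending on a parameter $X$. Over a function field, Lafforgue [Laf] found for $GL_n$ and its inner forms that this sum collapses when $X$ is deep in the positive chamber: what remains is the ordinary kernel, restricted to a compact set. Chaudouard [Ch] used a version for $\mathfrak{gl}_n$ to count Hitchin bundles. Yu [Yu, Theorem 5.1] introduced a second parameter $\xi$. For a reductive group $G$ over $\mathbb F_q$ and for its Lie algebra, he proved the identity
$$k_o^{\xi,X}(x)=F^{\xi,X}(x)\,k_{G,o}(x)\tag{1.1}$$
for each class $o$ of a partition of the rational points, together with a coarse geometric expansion.

Yu's theorem has two restrictions. The characteristic $p$ must be prime to $|\pi_1(G^{der})|$ for the group. For the Lie algebra it must be very good (or $G=GL_n$) and prime to the degree of the splitting field. Moreover, (1.1) is known only for $X$ sufficiently deep, with no explicit bound. In this article we remove the first restriction and replace the second by the best possible bound.

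Let $g$ be the genus, and let $f$ be a test function whose level is a divisor $S$. We prove in Theorem 4.1 that (1.1) holds, for every $p$, as soon as
$$\alpha(X)\ \ge\ \max\{0,\ r_\alpha,\ 2g-2+\deg S\}+|\xi|_\alpha\qquad\text{for every simple root }\alpha.\tag{1.2}$$
Here $r_\alpha$ measures the support of $f$. For a function on the Lie algebra supported on elements with poles bounded by $D$, it is $\deg D$. The term $|\xi|_\alpha$ is the largest value of $\alpha$ on the Weyl translates of $\xi$. Theorem 4.3 shows that (1.2) cannot be lowered.

Let us explain why such a bound is not evident. For $GL_n$, bounds of this shape come from comparing slopes of semistable vector bundles, as in [Ch]. In characteristic zero the same reasoning applies to any $G$, because semistability passes to associated bundles. This is the source of the constant $2g-2$ in the work of Drinfeld and Gaitsgory [DG]. In characteristic $p$ that reasoning fails. Even the vanishing of $H^0(\mathfrak g/\mathfrak p)$ for the canonical reduction, conjectured by Behrend, is false for $G_2$ when $p=2$ [He].

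We observe that the truncation compensates for this failure. A semistable bundle may become unstable under Frobenius. However, an upper bound $Y$ on the Harder–Narasimhan vector survives all Frobenius pull-backs once $\alpha(Y)\ge\max\{0,(2g-2)/p\}$ for all simple $\alpha$ (Theorem 3.1). The range (1.2) always provides this much regularity.

**Remark 1.1.** Labesse and Lemaire [LL] established the coarse expansion, without $\xi$, for all reductive groups and twisted spaces in any characteristic. For the group we use their partition, and what is new is the range (1.2). To our knowledge, the case of general Lie algebras in small characteristic is new even without the bound. Refinements of the unipotent term, such as Lemaire's [Le], concern a different question.

Our proof follows the combinatorial scheme of [Laf] and [Yu]. Frobenius descent of destabilizing reductions is a classical tool: see Shepherd-Barron [SB], Joshi and Pauly [JP], and, for principal bundles, Langer [Lan]. Section 5 uses Behrend's complementary polyhedra [Be], in the language of concave functions on buildings developed by Cornut [Co].

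### 1.1. Some applications

An explicit range matters when it contains $X=0$. This happens for $F=\mathbb F_q(t)$ and $S=\lambda+\mu$, where $\lambda,\mu$ are distinct rational places. Let $\rho_\lambda,\rho_\mu$ be arbitrary irreducible representations of $G(\mathbb F_q)$, inflated to $G(\mathcal O_\lambda)$ and $G(\mathcal O_\mu)$.

**Theorem 1.2** (Theorem 9.2). *Let $G$ be any reductive group over $\mathbb F_q$. There is a cuspidal automorphic representation of $G(\mathbb A)$ which contains $\rho_\lambda$ at $\lambda$, contains $\rho_\mu$ at $\mu$ and is unramified elsewhere, if and only if $\rho_\lambda$ is cuspidal and $\rho_\mu\cong\rho_\lambda^\vee$. It is then unique up to unramified twist and has multiplicity one.*

Harris's conjecture [Yu, Remark 1.3] predicts non-existence for non-contragredient Deligne–Lusztig representations, and multiplicity one for contragredient ones. Theorem 1.2 proves the first statement, and proves the second exactly when the representations are cuspidal. Yu treated split groups in very good characteristic in two cases: one torus split, with a condition on the characters, and $SL_l$ with $l$ prime. For Iwahori level on $\mathbb P^1$, see Prasad [Pr].

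### 1.2. Structure of the article

Section 3 contains the bound on slopes, and Section 4 states the main theorems. After the reduction theory of Section 5, they are proved in Sections 6–8. Section 9 gives the applications.

## 2. Notations

### 2.1. Notations for the groups

Let $F$ be the function field of a smooth projective geometrically connected curve $C$ of genus $g$ over $\mathbb F_q$. Let $\mathbb A$ be the adèles and $\mathcal O$ the integral adèles. For a divisor $D$ put $\wp^D=\prod_v\wp_v^{D_v}\subset\mathbb A$.

Reductive groups are connected. Except in Theorem 4.4 and Section 8, $G$ is defined over $\mathbb F_q$. Fix a Borel subgroup $B$ and a maximal torus $T\subset B$ over $\mathbb F_q$. Let $A$ be the maximal split subtorus of $T$, and $W$ the relative Weyl group, with representatives in $G(\mathbb F_q)$. The letters $P,Q,R$ denote standard parabolic subgroups. We write $P=M_PN_P$, and $A_P$ is the split centre of $M_P$.

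Put $K=G(\mathcal O)$. For an effective divisor $S$, let $K(S)$ be the kernel of reduction modulo $\wp^S$. The Haar measure of $G(\mathbb A)$ gives $K$ volume $1$. For a vector space or a unipotent radical $U$, we normalize $\operatorname{vol}(U(F)\backslash U(\mathbb A))=1$.

### 2.2. Arthur's notations

We use $\mathfrak a_P^Q$, $\hat\Delta_P^Q$, $\tau_P^Q$ and $\hat\tau_P^Q$ as in [LW, Chapter 1], and fix a $W$-invariant scalar product on $\mathfrak a_B$. The simple roots of $G$ and $M_P$ form the sets $\Delta$ and $\Delta^P$. Coroots are normalized by $s_\alpha Y=Y-\alpha(Y)\alpha^\vee$, and $\varpi_\alpha$ are the fundamental weights. The vector $\rho^\vee\in\mathfrak a_B^G$ has $\alpha(\rho^\vee)=1$ for all $\alpha\in\Delta$.

Write $Y=Y^P+Y_P$ according to $\mathfrak a_B=\mathfrak a_B^P\oplus\mathfrak a_P$. Write $Y\le_PY'$ if $Y'-Y$ is a nonnegative combination of the $\beta^\vee$ with $\beta\in\Delta^P$. Then
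$$Y\le_PY',\quad\alpha\in\Delta\setminus\Delta^P\quad\Longrightarrow\quad\alpha(Y)\ge\alpha(Y').\tag{2.1}$$

We use three standard facts of Langlands and Arthur; see [LW, Chapter 1].

- **(C1)** Let $R\subseteq P$ and $Y\in\mathfrak a_B^P$. If $\beta(Y)\ge0$ for $\beta\in\Delta^R$ and $\varpi(Y)\ge0$ for $\varpi\in\hat\Delta_R^P$, then $0\le_PY$.
- **(C2)** For each $Y$ there is a $P$ such that $Y\le_PY_P$ and $\alpha(Y_P)>0$ for $\alpha\notin\Delta^P$.
- **(C3)** The function $\Gamma_P(Y,X)=\sum_{Q\supseteq P}(-1)^{\dim\mathfrak a_Q^G}\tau_P^Q(Y)\hat\tau_Q^G(Y-X)$ is compactly supported in $Y_P^G$. Moreover $\Gamma_G=1$, and $\Gamma_P(Y,0)=0$ for $P\ne G$.

### 2.3. Harish-Chandra's map

Define $H:G(\mathbb A)\to\mathfrak a_B$ by $q^{\chi(H(bk))}=|\chi(b)|$, for $b\in B(\mathbb A)$, $k\in K$ and rational characters $\chi$ of $B$. Fix a subgroup $\Xi_G\subset Z_G(\mathbb A)$ which $H$ maps isomorphically onto a lattice of $\mathfrak a_G$.

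Fix a place $\infty$ with residue field $\kappa_\infty$. Let $W_\infty$ and $\mathfrak a_{B,\infty}$ be defined over $F_\infty$, and let $[\,\cdot\,]:\mathfrak a_{B,\infty}\to\mathfrak a_B$ be the natural projection. For $x=bk$, let $s_x\in W_\infty$ index the Bruhat cell of the image of $k$ in $G(\kappa_\infty)$. For $\xi\in\mathfrak a_{B,\infty}$ and $X\in\mathfrak a_B$, put
$$H^{\xi,X}(x)=H(x)+[s_x\xi]-X,\qquad|\xi|_\alpha=\max_{s\in W_\infty}\alpha([s\xi])\ge0.$$
The projection $H^{\xi,X}(x)_P$ is left $P(F)$-invariant [Yu, §5.1].

### 2.4. Bundles

An element $x\in P(\mathbb A)$ defines a $P$-bundle on $C$. For a $P$-module $U$, the associated vector bundle $U_x$ satisfies
$$H^0(U_x(D))=U(F)\cap x\wp^{-D}U(\mathcal O),\qquad H^1(U_x(D))=U(\mathbb A)\big/\big(U(F)+x\wp^{-D}U(\mathcal O)\big).$$
The $P$-reductions of the $G$-bundle defined by $x\in G(\mathbb A)$ correspond to the cosets $\delta\in P(F)\backslash G(F)$. Their slopes are the vectors $H(\delta x)_P$.

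## 3. Slopes of principal bundles in positive characteristic

In this section curves and groups are over $\overline{\mathbb F}_q$, and roots are absolute roots. We recall two results about a $G$-bundle $E$ on a curve of genus $g$.

- By [Be] and [Sch, Theorem 2.3.3], $E$ has a unique *canonical reduction*. This is a reduction to some $R$ whose Levi bundle is semistable and whose slope $\nu(E)\in\mathfrak a_R$ satisfies $\alpha(\nu(E))>0$ for $\alpha\notin\Delta^R$. Every reduction to a standard parabolic subgroup has slope $\le_G\nu(E)$.
- By Harder [Ha1], $E$ has a $B$-reduction whose slope $H$ satisfies $\alpha(H)\ge-c_0$ for all $\alpha\in\Delta$. The constant $c_0\ge0$ depends only on $g$.

Let $\phi:C'\to C$ be the purely inseparable cover of degree $p$. The curve $C'$ also has genus $g$. Put
$$c=\max\{0,(2g-2)/p\}.$$

**Theorem 3.1.** *Suppose that $\nu(E)\le_GY$ and $\alpha(Y)\ge c$ for all $\alpha\in\Delta$. Then:*

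(a) $\nu(\phi^*E)\le_GpY$;

(b) *for every $G$-module $U$, with $\chi$ running over its weights,*
$$\min_\chi\chi(Y)\le\mu_{\min}(U_E)\le\mu_{\max}(U_E)\le\max_\chi\chi(Y).$$

*Proof.* We first show that (a), for all curves of genus $g$, implies (b) for the same group. Let $E_n$ be the $n$-th Frobenius pull-back of $E$. The vector $pY$ satisfies the same inequalities as $Y$, so iterating (a) gives $\nu(E_n)\le_Gp^nY$. Choose a $B$-reduction of $E_n$ as in Harder's theorem, with slope $H_n$. Then $H_n+c_0\rho^\vee$ is dominant and is $\le_Gp^nY+c_0\rho^\vee$.

The function $h(Y')=\max_\chi\chi(Y')$ is sublinear. On dominant vectors it is increasing for $\le_G$, because the maximum is attained at a dominant weight. Hence $h(H_n)\le p^nh(Y)+O(1)$. The bundle $U_{E_n}$ is filtered by line bundles of degrees $\chi(H_n)$, so
$$p^n\mu_{\max}(U_E)\le\mu_{\max}(U_{E_n})\le p^nh(Y)+O(1).$$
Letting $n\to\infty$ gives the upper bound in (b). The lower bound follows by duality.

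We prove (a) by induction on the semisimple rank. Put $E'=\phi^*E$. The vector $\nu(E')-pY$ lies in $\mathfrak a_B^G$. By (C2), there are $P$ and $Z\in\mathfrak a_P^G$ such that
$$\nu(E')\le_PY':=pY+Z,\qquad\alpha(Z)>0\quad(\alpha\notin\Delta^P).$$
If $P=G$, then $Z=0$ and we are done. Suppose that $P\ne G$.

For $\alpha\notin\Delta^P$, (2.1) gives $\alpha(\nu(E'))\ge\alpha(Y')>pc\ge0$. So the canonical parabolic subgroup of $E'$ is contained in $P$. The induced $P$-reduction $E'_P$ has slope $pY_P+Z$, and its Levi bundle has Harder–Narasimhan vector $\nu(E')$.

By induction, (b) applies to this Levi bundle and to $Y'$. Apply it to the composition factors of the $P$-module $\mathfrak g/\mathfrak p$. Since $Y'$ is dominant, every root $\beta$ of $N_P$ satisfies $\beta(Y')>pc$. Therefore
$$\mu_{\max}\big((\mathfrak g/\mathfrak p)_{E'_P}\big)<-pc\le2-2g=\deg T_{C'}.\tag{3.1}$$

The reduction $E'_P$ is a morphism $\sigma:C'\to E/P$ lifting $\phi$. As $d\phi=0$, the differential $d\sigma$ maps $T_{C'}$ into the pull-back of the vertical tangent bundle. That pull-back is $(\mathfrak g/\mathfrak p)_{E'_P}$, so $d\sigma=0$ by (3.1). A function on $C'$ with zero differential is a $p$-th power. Hence $\sigma$ factors through $\phi$.

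Thus $E$ has a $P$-reduction of slope $Y_P+Z/p$, and $Y_P+Z/p\le_G\nu(E)\le_GY$. For $\alpha\notin\Delta^P$ this gives $\varpi_\alpha(Z)\le0$. But $Z$ is dominant and $\alpha(Z)>0$, so $\varpi_\alpha(Z)>0$. This is a contradiction. ∎

**Corollary 3.2.** *Let $E$ be a $P$-bundle whose Levi bundle has Harder–Narasimhan vector $\le_PY$, where $\beta(Y)\ge c$ for $\beta\in\Delta^P$. Let $U$ be a $P$-module.*

1. *If $\chi(Y)<-\deg D$ for all weights $\chi$ of $U$, then $H^0(U_E(D))=0$.*
2. *If $\chi(Y)>2g-2+\deg S$ for all weights $\chi$ of $U$, then $H^1(U_E(-S))=0$.*

*Proof.* The composition factors of $U$ are $M_P$-modules. Apply Theorem 3.1(b) to them, and use Serre duality for (2). ∎

## 4. Statements of the main theorems

### 4.1. Truncated kernels

Let $V$ be $G$, $\mathfrak g$ or $\mathfrak g^*$, with the conjugation, adjoint or coadjoint action $x\cdot v$. We call the last two the *linear cases*.

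In the group case put $V_P^0=M_P$ and $V_P^+=N_P$. In the linear cases, $V_P^0$ is the space of $A_P$-invariants, and $V_P^+$ is the sum of the weight spaces for the roots of $N_P$. Formulas common to all cases are written multiplicatively. Both $V_P=V_P^0V_P^+$ and $V_P^+$ are $P$-stable, and $N_P$ acts trivially on $V_P/V_P^+$.

Let $\mathcal E$ be the set of classes for the equivalence relation on $V(F)$ generated by the action of $G(F)$ and by $\gamma u\sim\gamma$, for $\gamma\in V_P^0(F)$ and $u\in V_P^+(F)$. This is the finest invariant partition such that
$$o\cap V_P(F)=(o\cap V_P^0(F))\,V_P^+(F)\qquad(o\in\mathcal E).\tag{4.1}$$
No Jordan decomposition is involved. Under the hypotheses of [Yu], the classes used there are unions of ours, by [Yu, Corollary 7.5].

Let $f\in\mathcal C_c^\infty(V(\mathbb A))$. Put $\tilde f(y)=\sum_{z\in\Xi_G}f(zy)$ in the group case, and $\tilde f=f$ otherwise. Define
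$$k_{P,o}(x)=\sum_{\gamma\in V_P^0(F)\cap o}\int_{V_P^+(\mathbb A)}\tilde f\big(x^{-1}\cdot(\gamma u)\big)\,du,$$
$$k_o^{\xi,X}(x)=\sum_P(-1)^{\dim\mathfrak a_P^G}\sum_{\delta\in P(F)\backslash G(F)}\hat\tau_P^G\big(H^{\xi,X}(\delta x)\big)\,k_{P,o}(\delta x).$$
Omitting the index $o$ means summing over $\mathcal E$.

Let $F^{P,\xi,X}$ be the characteristic function of the set of $x$ such that
$$\varpi\big(H^{\xi,X}(\delta x)\big)\le0\qquad\text{for all }\delta\in P(F),\ \varpi\in\hat\Delta_B^P.$$
Then $F^{\xi,X}=F^{G,\xi,X}$ is the characteristic function of the $(\xi,X)$-semistable locus of [Yu].

### 4.2. The type of a test function

In the linear cases, let $D,S$ be divisors with $D+S\ge0$. We say that $f$ has *type $(D,S)$* if it is supported in $\wp^{-D}V(\mathcal O)$ and invariant under translation by $\wp^SV(\mathcal O)$. We put $r_\alpha=\deg D$.

In the group case, let $S$ be effective, and let $\Omega\subset\mathfrak a_B^G$ be nonempty, compact, convex and $W$-stable. We say that $f$ has *type $(\Omega,S)$* if it is right $K(S)$-invariant and
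$$H(ky)^G\in\Omega\qquad(k\in K,\ y\in\operatorname{supp}f).$$
We put $r_\alpha=\max\{r:r\alpha^\vee\in\Omega\}$.

Every test function has a type, and the action of $K$ preserves types. In all cases set
$$t_\alpha=\max\{0,\ r_\alpha,\ 2g-2+\deg S\}.$$
Note that $t_\alpha\ge c$. In the group case this holds because $S\ge0$. In the linear cases, $\deg D+(2g-2+\deg S)\ge2g-2$ gives $t_\alpha\ge g-1$.

### 4.3. The theorems

**Theorem 4.1.** *Let $p$ be arbitrary, let $V$ be $G$, $\mathfrak g$ or $\mathfrak g^*$, and let $f$ have a given type.*

1. *If $\alpha(X)\ge t_\alpha+|\xi|_\alpha$ for all $\alpha\in\Delta$, then for all $o\in\mathcal E$ and $x\in G(\mathbb A)$,*
$$k_o^{\xi,X}(x)=F^{\xi,X}(x)\sum_{\gamma\in o}\tilde f(x^{-1}\cdot\gamma).$$
2. *For arbitrary $(\xi,X)$, the functions $k_o^{\xi,X}$ have compact support in $G(F)\backslash G(\mathbb A)/\Xi_G$, and all but finitely many of them vanish.*

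Let $J_o^{V,\xi,X}(f)$ and $J^{V,\xi,X}(f)$ be the integrals of $k_o^{\xi,X}$ and $k^{\xi,X}$ over this quotient. For $f$ on $\mathfrak g(\mathbb A)$, let $\hat f$ be its Fourier transform on $\mathfrak g^*(\mathbb A)$. It is defined by a nontrivial character of $F\backslash\mathbb A$ and the measure of §2.1.

**Corollary 4.2.** *For all $p$, $\xi$ and $X$, we have the finite expansion $J^{V,\xi,X}(f)=\sum_oJ_o^{V,\xi,X}(f)$ and the trace formula*
$$\sum_oJ_o^{\mathfrak g,\xi,X}(f)=\sum_oJ_o^{\mathfrak g^*,\xi,X}(\hat f).$$

**Theorem 4.3.** *Let $G$ be split, and let $\alpha\in\Delta$ map $X_*(T)$ onto $\mathbb Z$. Fix a type with $t_\alpha>0$. In the group case, if $r_\alpha>2g-2+\deg S$, assume that $r_\alpha$ is the degree of an effective divisor.*

*Let $0<\epsilon\le t_\alpha$. There are vectors $X$ with $\alpha(X)=t_\alpha+|\xi|_\alpha-\epsilon$, and with all other simple roots arbitrarily large on $X$, such that Theorem 4.1(1) fails for some $f$ of this type.*

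The condition on $\alpha$ is automatic for adjoint groups and for $GL_n$. When the hypotheses hold for every $\alpha$, the cone in Theorem 4.1(1) is the largest translate of the closed positive chamber on which the identity holds for all functions of the given type.

**Theorem 4.4.** *Let $G$ be any reductive group over $F$, let $\xi=0$, and define types as in Section 8. There is a constant $c_G$, independent of the type, such that Theorem 4.1 and Corollary 4.2 hold with the condition $\alpha(X)\ge t_\alpha+c_G$ in part (1).*

We do not determine the best value of $c_G$ for non-constant groups.

## 5. Reduction theory and combinatorial lemmas

We use the following facts of reduction theory; see [Ha2] and [LL, Chapter 3].

- **(R1)** For given $x$, $X$ and $P\subseteq Q$, only finitely many $\delta\in P(F)\backslash Q(F)$ satisfy $\hat\tau_P^Q(H(\delta x)-X)=1$.
- **(R2)** There is a constant $c_1$ such that, for all $P$ and $x$, some $\delta\in P(F)$ satisfies $\alpha(H(\delta x))\ge-c_1$ for all $\alpha\in\Delta^P$.
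- **(R3)** A subset of $G(\mathbb A)$ on which $H(x)^G$ is bounded is relatively compact modulo $B(F)\Xi_G$.

We also use the complementary polyhedron inequality [Yu, Theorem 4.7, with $\xi=X=0$]. If $w_\alpha$ represents $s_\alpha$, then
$$\alpha(H(y))+\alpha(H(w_\alpha y))\le0\qquad(y\in G(\mathbb A),\ \alpha\in\Delta).\tag{5.1}$$

### 5.1. Canonical refinements

The following is [Yu, Theorem 6.2] under a different hypothesis on $(\xi,X)$. We give a proof, which we shall reuse.

**Proposition 5.1.** *Suppose that $\alpha(X)\ge|\xi|_\alpha$ for all $\alpha\in\Delta$. For every $Q$ and $x$, there is exactly one pair $(P,\delta)$, with $P\subseteq Q$ and $\delta\in P(F)\backslash Q(F)$, such that*
$$F^{P,\xi,X}(\delta x)\,\tau_P^Q\big(H^{\xi,X}(\delta x)\big)=1.\tag{5.2}$$

*Proof.* Let $\mathfrak C\subset\mathfrak a_B$ be the closed $M_Q$-dominant cone. For $\lambda\in\mathfrak C$, define $P_\lambda\subseteq Q$ by $\Delta^{P_\lambda}=\{\alpha\in\Delta^Q:\alpha(\lambda)=0\}$. The vector building of $M_Q$ is the set of pairs $(\delta,\lambda)$ with $\lambda\in\mathfrak C$ and $\delta\in P_\lambda(F)\backslash Q(F)$.

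Each $\delta\in Q(F)$ gives an apartment. It is the image of $\mathfrak a_B$ under $w^{-1}\lambda\mapsto(w\delta,\lambda)$, where $w$ runs over the Weyl group $W^Q$ of $M_Q$. By the Bruhat decomposition, any two points lie in a common apartment. Define
$$d(\delta,\lambda)=\big(H^{\xi,X}(\delta x),\lambda\big),\qquad\Psi(\delta,\lambda)=d(\delta,\lambda)-\tfrac12|\lambda|^2.$$

On an apartment, $d$ is continuous and linear on chambers. Concavity across a wall amounts to an inequality
$$\alpha(H^{\xi,X}(y))+\alpha(H^{\xi,X}(w_\alpha y))\le0.$$
By (5.1), the left side is at most $2|\xi|_\alpha-2\alpha(X)\le0$. So $d$ is concave and $\Psi$ is strictly concave on every apartment. In particular, $\Psi$ has at most one maximum point.

Let $P=P_\lambda$. The points near $(\delta,\lambda)$ are the $(\delta'\delta,\lambda+\lambda')$, with $\delta'\in P(F)$ and $\lambda'$ small and $M_P$-dominant. The corresponding directional derivatives of $\Psi$ are
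$$\big(H^{\xi,X}(\delta'\delta x)-\lambda,\ \lambda'\big).$$
They are all $\le0$ if and only if $\lambda=H^{\xi,X}(\delta x)_P$ and $F^{P,\xi,X}(\delta x)=1$. By concavity, maximum points therefore correspond bijectively to solutions of (5.2).

Finally, on each closed chamber $\{\delta\}\times\mathfrak C$, the function $\Psi$ attains its maximum at a point $(\delta,H^{\xi,X}(\delta x)_P)$ with $\tau_P^Q(H^{\xi,X}(\delta x))=1$. Since $\tau_P^Q\le\hat\tau_P^Q$ and $[s_{\delta x}\xi]$ is bounded, (R1) shows that there are finitely many such points. Hence $\Psi$ has a maximum. ∎

For $\xi=X=0$, we call the maximum point $(\delta,\nu^Q(x))$ the *$Q$-canonical point* of $x$. Consider the $M_Q$-bundle defined by $x$. Its canonical reduction over $\overline{\mathbb F}_q$ is unique, hence defined over $\mathbb F_q$, and it solves (5.2). So $\nu^Q(x)$ is the Harder–Narasimhan vector of this bundle in the sense of Section 3.

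Here we identify $\mathfrak a_B$ with the Galois-fixed part of $X_*(T_{\overline{\mathbb F}_q})\otimes\mathbb R$. The absolute simple roots restrict to the elements of $\Delta$, and the absolute and relative orders $\le_P$ agree on $\mathfrak a_B$.

**Lemma 5.2.** *Suppose that $\alpha(X)\ge t_\alpha+|\xi|_\alpha$ for all $\alpha$, that $P\subseteq Q$, and that $F^{P,\xi,X}(x)\tau_P^Q(H^{\xi,X}(x))=1$. Then there is $Y\in\mathfrak a_B$ such that*
$$\nu^P(x)\le_PY,\qquad\alpha(Y)\ge t_\alpha\quad(\alpha\in\Delta^P),\qquad\alpha(Y)>t_\alpha\quad(\alpha\in\Delta^Q\setminus\Delta^P).$$
*Moreover, $\alpha(\nu^P(x))>t_\alpha$ for $\alpha\in\Delta^Q\setminus\Delta^P$, and the $P$-canonical point of $x$ is also its $Q$-canonical point.*

*Proof.* Translating $x$ by $P(F)$, we may assume that its $P$-canonical point is $(1,\nu)$, with $\nu=H(x)_R$ and $R\subseteq P$. Put
$$X'=X-[s_x\xi],\qquad Y=X'+H^{\xi,X}(x)_P.$$
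Since $\alpha(X')\ge t_\alpha$, the inequalities for $\alpha(Y)$ follow from $\tau_P^Q(H^{\xi,X}(x))=1$.

The vector $Y-\nu$ lies in $\mathfrak a_B^P$. For $\beta\in\Delta^R$ we have $\beta(Y-\nu)=\beta(X')\ge0$. For $\varpi\in\hat\Delta_R^P$ we have $\varpi(Y-\nu)=-\varpi(H^{\xi,X}(x))\ge0$. So $\nu\le_PY$ by (C1).

By (2.1), $\alpha(\nu)>t_\alpha\ge0$ for $\alpha\in\Delta^Q\setminus\Delta^P$. Hence $(R,1)$ also solves (5.2) for $Q$ and $\xi=X=0$. ∎

### 5.2. Displacement of the canonical point

The next lemma controls the support in the group case, without using the Lie algebra.

**Lemma 5.3.** *Let $\Omega$ and $r_\alpha$ be as in §4.2, and let $P\subseteq Q$. Suppose that $x$ has $Q$-canonical point $(1,\nu)$, with $\alpha(\nu)>r_\alpha$ for all $\alpha\in\Delta^Q\setminus\Delta^P$. If $\gamma\in M_Q(F)$ satisfies*
$$H(\delta\gamma x)-H(\delta x)\in\Omega\qquad\text{for all }\delta\in M_Q(F),$$
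*then $\gamma\in P(F)$.*

*Proof.* For $y\in G(\mathbb A)$, define a concave function on $\mathfrak a_B$ by $d_y(u^{-1}\lambda)=(H(uy),\lambda)$, for $u\in W^Q$ and $\lambda\in\mathfrak C$. Write $\gamma=b_1wb_2$, with $b_i\in(B\cap M_Q)(F)$ and $w\in W^Q$. Put
$$d_0=d_{b_1^{-1}x},\qquad d_1=d_{b_1^{-1}\gamma x}=d_{b_2x}\circ w^{-1}.$$
For $0\le\theta\le1$, let $\nu_\theta$ maximize $(1-\theta)d_0+\theta d_1-\frac12|\cdot|^2$. It depends continuously on $\theta$, and $\nu_0=\nu$, $\nu_1=w\nu$.

On a chamber, let $Y_0,Y_1$ be the gradients of $d_0,d_1$. By hypothesis, $Y_1-Y_0\in\Omega$. If $\nu_\theta$ lies in an open face of this chamber, it is the orthogonal projection of $(1-\theta)Y_0+\theta Y_1$ onto the span of that face. This projection is an average over a subgroup of $W$, so it preserves $\Omega$.

Thus, at each $\theta$, the path $\nu_\theta$ agrees with one of finitely many affine paths whose velocities lie in $\Omega$. Being continuous, it is piecewise affine. Convexity gives $w\nu-\nu\in\Omega$.

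Suppose that $\gamma\notin P(F)$. Then $s_\alpha\le w$ in the Bruhat order, for some $\alpha\in\Delta^Q\setminus\Delta^P$. Choose a descending chain from $w$ to $s_\alpha$, with steps $u\mapsto s_\beta u$, where $\beta>0$ and $u^{-1}\beta<0$.

At each step, $\beta(u\nu)\le0\le\beta(\nu)$. Hence $s_\beta u\nu-\nu$ lies on the segment joining $u\nu-\nu$ to $s_\beta(u\nu-\nu)$. By induction, $s_\alpha\nu-\nu=-\alpha(\nu)\alpha^\vee$ lies in $\Omega$. Applying $s_\alpha$, we obtain $\alpha(\nu)\le r_\alpha$, a contradiction. ∎

## 6. Proof of Theorem 4.1 and Corollary 4.2

**Lemma 6.1.** *Under the hypotheses of Lemma 5.2, $k_{Q,o}(x)=k_{P,o}(x)$ for all $o\in\mathcal E$.*

*Proof.* Both sides are left $P(F)$-invariant. So we may assume that the $P$-canonical point of $x$ is $(1,\nu)$. Let $Y$ be given by Lemma 5.2.

Write $x=bk$ with $b\in B(\mathbb A)$ and $k\in K$. Replace $x$ by $b$, and $f$ by $v\mapsto f(k^{-1}\cdot v)$. This changes neither the kernels, nor the type, nor the canonical point. From now on we use only the conclusions of Lemma 5.2.

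The vector $Y$ is $M_Q$-dominant. Hence each root $\beta$ of $N_P\cap M_Q$ satisfies
$$\beta(Y)\ge\alpha(Y)>t_\alpha\qquad\text{for some }\alpha\in\Delta^Q\setminus\Delta^P.\tag{6.1}$$
Since $t_\alpha\ge c$ for all $\alpha$, Corollary 3.2 applies to the $P$-bundle defined by $x$.

*Step 1: only elements $\gamma\in V_P(F)$ contribute to $k_{Q,o}(x)$.* Suppose that $\tilde f(x^{-1}\cdot(\gamma u))\ne0$, with $\gamma\in V_Q^0(F)$ and $u\in V_Q^+(\mathbb A)$.

In the linear cases, let $U=V_Q/V_P$. The class of $\gamma$ belongs to $H^0(U_x(D))$. The weights of $U$ are the $-\beta$ with $\beta$ as in (6.1). So this space is zero by Corollary 3.2(1).

In the group case, put $y=x^{-1}\gamma ux$. We have $H(y)_G=0$, so $H(ky)\in\Omega$ for all $k\in K$. For $\delta\in M_Q(F)$, write $\delta x=b'k'$ with $b'\in B(\mathbb A)$ and $k'\in K$. Then
$$H(\delta\gamma x)=H(\delta\gamma ux)=H(\delta xy)=H(\delta x)+H(k'y).$$
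Lemmas 5.2 and 5.3 give $\gamma\in P(F)$.

*Step 2: the remaining sum is an integral.* Let $\mathcal N=V_P^+/V_Q^+\cong V_P^+\cap V_Q^0$. Let $\mathcal N(S)$ be $\wp^S\mathcal N(\mathcal O)$ in the linear cases, and the image of $N_P(\mathbb A)\cap K(S)$ in the group case. We claim that
$$\mathcal N(\mathbb A)=\mathcal N(F)\,\big(x\cdot\mathcal N(S)\big).\tag{6.2}$$
In the linear cases this says that $H^1(\mathcal N_x(-S))=0$, which follows from (6.1) and Corollary 3.2(2).

In the group case, $\mathcal N$ has a finite filtration by $P$-stable normal subgroups $\mathcal N_i$, whose quotients $U_i=\mathcal N_i/\mathcal N_{i+1}$ are vector groups with linear $P$-action [SGA3, XXVI, 2.1]. Their weights are roots as in (6.1). So Corollary 3.2(2) gives
$$U_i(\mathbb A)=U_i(F)+x\wp^SU_i(\mathcal O).$$
The group $\mathcal N_{i+1}$ is split unipotent and $U_i$ is affine. Hence $\mathcal N_i\to U_i$ has a section, as a morphism of $\mathbb F_q$-varieties, sending $0$ to $1$. It maps $\wp^SU_i(\mathcal O)$ into $\mathcal N(S)$.

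For $n\in\mathcal N_i(\mathbb A)$ we can therefore find $n_1\in\mathcal N_i(F)$ and $n_2\in x\cdot\mathcal N(S)$ such that $n_1^{-1}nn_2^{-1}\in\mathcal N_{i+1}(\mathbb A)$. Induction on $i$ proves (6.2).

For $\gamma\in V_P^0(F)$, define a compactly supported function on $\mathcal N(\mathbb A)$ by
$$\varphi_\gamma(n)=\int_{V_Q^+(\mathbb A)}\tilde f\big(x^{-1}\cdot(\gamma nu)\big)\,du.$$
It is right invariant under $x\cdot\mathcal N(S)$. By (6.2), the function $n\mapsto\sum_{n_1\in\mathcal N(F)}\varphi_\gamma(n_1n)$ is constant, and so equals its mean value $\int_{\mathcal N(\mathbb A)}\varphi_\gamma$. By Step 1 and (4.1),
$$k_{Q,o}(x)=\sum_{\gamma\in V_P^0(F)\cap o}\ \sum_{n_1\in\mathcal N(F)}\varphi_\gamma(n_1)=\sum_{\gamma\in V_P^0(F)\cap o}\int_{\mathcal N(\mathbb A)}\varphi_\gamma=k_{P,o}(x).\qquad∎$$

*Proof of Theorem 4.1.* Let $X$ be arbitrary, and choose $X'$ with $\alpha(X')\ge t_\alpha+|\xi|_\alpha$ for all $\alpha$. In the term of $k_o^{\xi,X}$ indexed by $Q$, insert the partition of unity given by Proposition 5.1 for $X'$. By Lemma 6.1, we may replace $k_{Q,o}$ by $k_{P,o}$ on the piece indexed by $P$. All sums are finite by (R1). Summing over $Q\supseteq P$ gives
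$$k_o^{\xi,X}(x)=\sum_P\sum_{\delta\in P(F)\backslash G(F)}F^{P,\xi,X'}(\delta x)\,\Gamma_P\big(H^{\xi,X'}(\delta x),X-X'\big)\,k_{P,o}(\delta x).\tag{6.3}$$
For (1), take $X'=X$. By (C3), only $P=G$ remains.

For (2), consider those $y$ with $F^{P,\xi,X'}(y)\Gamma_P(H^{\xi,X'}(y),X-X')\ne0$. By (C3), $H(y)_P^G$ is bounded. After translation by $P(F)$, (R2) bounds the roots in $\Delta^P$ from below on $H(y)$. The condition $F^{P,\xi,X'}(y)=1$ bounds the weights in $\hat\Delta_B^P$ from above. So $H(y)^G$ is bounded.

By (R3), these $y$ lie in a compact set modulo $P(F)\Xi_G$. On a compact set, only finitely many $\gamma\in V_P^0(F)$ contribute to $k_P$. Both assertions of (2) now follow from (6.3). ∎

*Proof of Corollary 4.2.* The expansion follows from Theorem 4.1(2). The annihilator in $\mathfrak g^*(\mathbb A)$ of $\mathfrak g_P^0(F)+\mathfrak g_P^+(\mathbb A)$ is $(\mathfrak g^*)_P^0(F)+(\mathfrak g^*)_P^+(\mathbb A)$. The adjoint action preserves Haar measure. By Poisson summation, $f$ and $\hat f$ therefore have the same kernel $k_P$ for each $P$. Hence they have the same truncated kernel. ∎

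## 7. Proof of Theorem 4.3

We distinguish two cases.

- **Case I:** $t_\alpha=2g-2+\deg S$. Put $\mathcal L=\omega_C(S)$.
- **Case II:** $t_\alpha=r_\alpha>2g-2+\deg S$. Put $\mathcal L=\mathcal O_C(D)$. In the group case, $D$ is chosen effective of degree $r_\alpha$.

Choose $a\in T(\mathbb A)$ such that $\alpha(a)$ defines $\mathcal L$. In Case II, arrange that $\alpha(a)$ generates $\wp^{-D}$. Multiplying $a$ by an adelic point of $\ker\alpha$, we can make $\beta(H(a))$ arbitrarily large for all $\beta\in\Delta\setminus\{\alpha\}$.

Choose $s\in W_\infty$ with $\alpha([s\xi])=|\xi|_\alpha$, and a representative $\dot s\in G(\mathcal O_\infty)$. Put
$$x=a\dot s,\qquad X_0=H(a)+[s\xi],\qquad X=X_0-\tfrac\epsilon2\alpha^\vee.$$
Then $\alpha(X)=t_\alpha+|\xi|_\alpha-\epsilon$, and Proposition 5.1 applies to both $X_0$ and $X$. Let $P$ be the maximal parabolic subgroup with $\Delta^P=\Delta\setminus\{\alpha\}$.

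We have $H^{\xi,X_0}(x)=0$. So the function $d$ of Proposition 5.1, formed for $X_0$ and $Q=G$, vanishes on one chamber. By concavity it is $\le0$ everywhere. Consequently
$$\varpi_\beta\big(H^{\xi,X}(\delta x)\big)\le0\qquad(\beta\ne\alpha,\ \delta\in G(F)).$$
Thus only $G$ and $P$ contribute to $k^{\xi,X}(x)$.

The elements of $\hat\Delta_B^P$ have the form $\varpi_\beta-m_\beta\varpi_\alpha$ with $m_\beta\ge0$. Hence every $\delta$ with $\hat\tau_P^G(H^{\xi,X}(\delta x))=1$ gives a solution $(P,\delta)$ of (5.2) for $Q=G$. The coset $\delta=1$ has this property, so it is the only one. We conclude that
$$F^{\xi,X}(x)=0,\qquad k^{\xi,X}(x)=k_G(x)-k_P(x).$$
It suffices to find $f$ of the given type, invariant under the action of $K$, such that $k_G(a)>k_P(a)$.

*The linear cases.* Let $f$ be the characteristic function of $\wp^{-D'}V(\mathcal O)$, with $D'=-S$ in Case I and $D'=D$ in Case II. Decompose $V=V^-\oplus V_P^0\oplus V_P^+$ by weights. The volume of $a\wp^{-D'}V_P^+(\mathcal O)$ is $q^{h^0-h^1}$, computed for the bundle $(V_P^+)_a(D')$. Therefore
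$$k_G(a)/k_P(a)=q^{\,h^0(V^-_a(D'))+h^1((V_P^+)_a(D'))}.$$
The exponent is positive. It contains $h^1(\mathcal L(-S))=1$ in Case I, and $h^0(\mathcal L^{-1}(D))=1$ in Case II.

*The group in Case I.* Take $f=\mathbf 1_{K(S)}$, and put $m=|M_P(F)\cap aK(S)a^{-1}|$. Let $h^0,h^1$ refer to the bundle $(\mathfrak n_P)_a(-S)$. Root coordinates on $N_P$ give
$$k_G(a)\ge|P(F)\cap aK(S)a^{-1}|=mq^{h^0},\qquad k_P(a)=mq^{h^0-h^1}.$$
Again $h^1\ge1$.

*The group in Case II.* Let $f$ be the characteristic function of $K\alpha^\vee(\alpha(a))^{-1}K$. For $k\in K$ and $y$ in its support, $H(ky)$ lies in the convex hull of $W\cdot(\deg D)\alpha^\vee$, by [BT, 4.4.4]. So $f$ has the given type.

Each root of $N_P$ defines a line bundle of degree at least $t_\alpha>2g-2$. Step 2 of Lemma 6.1, with level $0$, gives $k_P(a)=\sum_{\gamma\in P(F)}f(a^{-1}\gamma a)$. But $w_\alpha\notin P(F)$, and $a^{-1}w_\alpha a=\alpha^\vee(\alpha(a))^{-1}w_\alpha$ lies in the support of $f$. Hence $k_G(a)\ge k_P(a)+1$. ∎

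## 8. Proof of Theorem 4.4

Let $G$ be reductive over $F$. Replace $B$ by a minimal parabolic subgroup $P_0=M_0N_0$, with split centre $A\subset M_0$. Choose a maximal compact subgroup $K=\prod_vK_v$ in good position, as in [LL], and take the representatives of $W$ in $G(F)$.

In the linear cases, replace $V(\mathcal O)$ by a fixed $K$-stable $\mathcal O$-lattice $\Lambda\subset V(\mathbb A)$. In the group case, fix an embedding $G\subset GL_n$ and a $K$-stable lattice $\Lambda\subset\mathbb A^n$, and put
$$K(S)=\{k\in K:(k-1)\Lambda\subset\wp^S\Lambda\}.$$
This is a normal subgroup of $K$. Types are defined as before, and $c_G$ will depend only on these fixed choices.

Reduction theory [LL, Chapter 3] gives (R1)–(R3), and gives (5.1) with a constant on the right. It also gives $M_0(\mathbb A)=M_0(F)A(\mathbb A)\omega$ for some compact set $\omega$.

Choose a dominant $X_1$ such that $H-X_1$ satisfies (5.1). The proofs in Section 5 use only this inequality and (R1). They therefore apply with $H-X_1$ and $X-X_1$ in place of $H$ and $X$. This gives Proposition 5.1, and Step 1 of Lemma 6.1 in the group case, once $\alpha(X)\ge t_\alpha+\alpha(X_1)$ for all $\alpha$.

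It remains to replace Corollary 3.2. The conclusion of each step of Lemma 6.1 is invariant under $P(F)$, so we may use a new translate of $x$. Choose one of the form $x=namk$, with $n\in N_0(\mathbb A)$, $a\in A(\mathbb A)$, $m\in\omega$, $k\in K$, and $\alpha(H(x))\ge-c_1$ for $\alpha\in\Delta^P$.

The hypothesis $F^{P,0,X}(x)\tau_P^Q(H(x)-X)=1$ and (2.1) give $\alpha(H(x))>\alpha(X)$ for $\alpha\in\Delta^Q\setminus\Delta^P$. So each root $\beta$ of $N_P\cap M_Q$ satisfies
$$\beta(H(a))>\alpha(X)-c_2\qquad\text{for some }\alpha\in\Delta^Q\setminus\Delta^P,\tag{8.1}$$
with a fixed constant $c_2$. Absorb $k$ into $f$ as before.

Let $U$ be one of the finitely many $P$-modules used in Lemma 6.1. Fix a lattice $\Lambda_U\subset U(\mathbb A)$, induced by $\Lambda$ in the linear cases. Filter the bundle $U_x$ defined by $x\Lambda_U$ by the weights of $A$, so that $N_0$ acts trivially on the graded pieces.

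The piece of weight $\chi$ is the tensor product of a line bundle of degree $\chi(H(a))$ and a bundle depending only on $m\in\omega$. The latter ranges over a finite set. So all slopes of this piece are $\chi(H(a))+O(1)$.

Fix an effective divisor $S_0$. By (8.1), if $c_G$ is large enough, then $H^0(U_x(D))=0$ for the module of Step 1, and $H^1(U_x(-S-S_0))=0$ for the modules of Step 2. This settles the linear cases, with $S_0=0$.

In the group case, lift each $U=U_i$ by a morphism of $F$-varieties $\sigma:U\to N_P$, with image in the preimage of $\mathcal N_i$ and with $\sigma(0)=1$. The matrix entries of $\sigma-1$ are polynomials without constant term. They are integral at almost all places, and $K$ is open. Hence there is an $S_0$ such that
$$\sigma(\wp^{S+S_0}\Lambda_U)\subset K(S)\qquad\text{for all effective }S.$$
The induction proving (6.2) now applies. Thus Lemma 6.1 holds, and the rest of Section 6 is unchanged. ∎

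## 9. Some applications

We return to a reductive group $G$ over $\mathbb F_q$.

### 9.1. The support of cusp forms

**Theorem 9.1.** *Let $S$ be effective, and put $X=\max\{0,2g-2+\deg S\}\,\rho^\vee$. In every characteristic, a cusp form $\psi$ on $G(F)\backslash G(\mathbb A)/K(S)$ vanishes wherever $F^{0,X}$ vanishes.*

*Proof.* Suppose that $F^{0,X}(x)=0$. Translating $x$ by $G(F)$, we may assume that $(P,1)$ solves (5.2) for $Q=G$, with $P\ne G$. Apply (6.2) for the type $(\{0\},S)$. Since $K(S)$ is normal in $K$, it gives
$$N_P(\mathbb A)=N_P(F)\,\big(N_P(\mathbb A)\cap xK(S)x^{-1}\big).$$
So $\psi(nx)$ is independent of $n\in N_P(\mathbb A)$. Hence $\psi(x)$ equals the constant term $\psi_P(x)$, which is zero. ∎

### 9.2. The projective line with two points of ramification

Let $C=\mathbb P^1$ and $S=\lambda+\mu$. Let $\Xi_G$ be the set of values of the cocharacters of $A_G$ at a fixed uniformizer of $F_\lambda$. Every cuspidal representation has an unramified twist on which $\Xi_G$ acts trivially, and $\Xi_G=1$ if $G$ is semisimple.

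**Theorem 9.2.** *As a representation of $K/K(S)=G(\mathbb F_q)\times G(\mathbb F_q)$, the space of cusp forms on $G(F)\backslash G(\mathbb A)/\Xi_GK(S)$ is*
$$\bigoplus_{\rho\ \mathrm{cuspidal}}\rho\boxtimes\rho^\vee.$$
*Consequently, as $\pi$ runs over the cuspidal representations trivial on $\Xi_G$, with multiplicities $m_\pi$,*
$$\sum_\pi m_\pi\dim\operatorname{Hom}_K(\rho_\lambda\boxtimes\rho_\mu,\pi)=\begin{cases}1&\text{if $\rho_\lambda$ is cuspidal and $\rho_\mu\cong\rho_\lambda^\vee$},\\0&\text{otherwise.}\end{cases}$$

*Proof.* Here $2g-2+\deg S=0$. By Theorem 9.1, cusp forms are supported on semistable bundles.

By Grothendieck's theorem, valid in all characteristics [Ra], a $G$-bundle on $\mathbb P^1$ over $\overline{\mathbb F}_q$ is induced from $\mathcal O(1)$ by a dominant cocharacter. This cocharacter is its Harder–Narasimhan vector. For a semistable bundle over $\mathbb F_q$, it is central and Galois invariant, hence lies in $X_*(A_G)$.

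After translation by $\Xi_G$, the bundle is therefore geometrically trivial. It is then trivial by Lang's theorem. So the semistable locus is $G(F)\Xi_GK$. Moreover, $G(F)\cap\Xi_GK=G(\mathbb F_q)$.

Thus the functions $\psi$ of level $S$ supported on this locus correspond to functions $\varphi$ on $G(\mathbb F_q)$, through
$$\psi(k)=\varphi(\bar k_\lambda^{-1}\bar k_\mu)\qquad(k\in K),$$
where the bar denotes reduction. They form the representation $\bigoplus_\rho\rho\boxtimes\rho^\vee$, the sum being over all irreducible $\rho$.

Since $H^1(\mathbb P^1,\mathcal O)=0$, the argument for (6.2) gives $N_P(\mathbb A)=N_P(F)N_P(\mathcal O)$. Hence
$$\psi_P(k)=\frac1{|N_P(\mathbb F_q)|}\sum_{n\in N_P(\mathbb F_q)}\varphi(\bar k_\lambda^{-1}n\,\bar k_\mu).$$
If $\psi$ is a cusp form, these sums vanish for all $P\ne G$ and all $k\in K$. This means that $\varphi$ lies in the summands with $\rho$ cuspidal.

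Conversely, suppose that $\varphi$ lies in those summands. For $n\in N_P(\mathbb F_q)$, let $n_\lambda$ denote $n$ placed at $\lambda$. For $P\ne G$ and $k\in K$, the sum of the right translations by the elements $k^{-1}n_\lambda k$ annihilates $\psi$. Therefore
$$\sum_{n\in N_P(\mathbb F_q)}\psi_P(bn_\lambda k)=0\qquad(b\in P(\mathbb A)).$$
Each term equals $\psi_P(bk)$, because $bn_\lambda b^{-1}\in N_P(\mathbb A)$. So $\psi$ is a cusp form.

The multiplicity formula follows from the semisimplicity of the cuspidal spectrum. ∎

**Remark 9.3.** Let $e$ be the function supported on $K$ and given there by $\operatorname{tr}\rho_\lambda(\bar k_\lambda^{-1})\operatorname{tr}\rho_\mu(\bar k_\mu^{-1})$. It has type $(\{0\},\lambda+\mu)$, so $t_\alpha=0$ and Theorem 4.1(1) applies at $\xi=X=0$. We obtain
$$J^{G,0,0}(e)=\frac1{|G(\mathbb F_q)|}\sum_{\gamma\in G(\mathbb F_q)}\operatorname{tr}\rho_\lambda(\gamma)\operatorname{tr}\rho_\mu(\gamma).$$
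Thus the truncated trace is $1$ for every contragredient pair, cuspidal or not, and $0$ otherwise. For $SL_l$ this recovers the computation of [Yu, §10.2].
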